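\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\e{\varepsilon}
\def\l{\lambda}\def\D{\Upsilon}\def\G{\Gamma}
\def\cP{\mathcal P}\def\cM{\mathcal M}\def\cT{\mathcal T}
\def\cS{\mathcal S}\def\cF{\mathcal F}\def\cU{\mathcal U}
\def\bC{\mathbf C}\def\E{\mathbb E}\def\Pr{\mathbb P}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\set}[1]{\left\{#1\right\}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Short proofs for minimum-weight structures\\ under random cost-constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze, Pegden, Sorkin and Tkocz determined, up to a constant factor, the least weight of a path between two given vertices of $K_n$ when each edge has a random weight and several random costs, and the path must respect a budget for each cost. We give a short, self-contained proof of their theorem over its whole range. The upper bound needs only a union bound and the fact that a ball in an $n$-vertex graph cannot double in size more than $\log_2n$ times. The lower bound is the sum of a geometric series. We also give one self-contained proof of their companion theorems on perfect matchings and Hamilton cycles. The arguments apply to more general distributions with no further restriction on the budgets.
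\end{abstract}

\section{Introduction}
Fix an integer $r\geq1$ and constants $0<\a,\b\leq1$, and let $Z$ be exponential with mean one. Each edge $e$ of $K_n$ receives a weight $w(e)$ distributed as $Z^\a$ and costs $c_1(e),\ldots,c_r(e)$ distributed as $Z^\b$, all independently. The weight and costs of a set of edges are obtained by summing. For a family $\cS$ of edge sets and positive budgets $\bC=(C_1,\ldots,C_r)$, which may depend on $n$, the problem $Opt(\cS,\bC)$ asks for
\[
w^*(\bC)=\min\set{w(S):\ S\in\cS,\ c_i(S)\leq C_i\text{ for }i=1,\ldots,r}.
\]
We call $S$ \emph{feasible} if it respects every budget, and we write $\D=C_1C_2\cdots C_r$.

Our main subject is the family $\cP(1,n)$ of paths joining vertices $1$ and $n$.

\medskip\noindent
{\bf Constrained Minimum Weight Path (CMWP)}: $Opt(\cP(1,n),\bC)$.\\
With no budgets, the asymptotic value was found by Janson \cite{Jan} for $\a=1$ and by Bhamidi and van der Hofstad \cite{BH} for other $\a$. With budgets, Frieze, Pegden, Sorkin and Tkocz proved the following.

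\begin{theorem}[{\cite[Theorem 1]{FPST}}]\label{th1}
Suppose that $n\D^{1/\b}/\log^{r/\b}n\to\infty$ and that every $C_i$ is at most $10\log n$. Then w.h.p.\footnote{That is, with probability tending to one as $n\to\infty$. We write $A\gg B$ for $A/B\to\infty$. Hidden constants depend on $r,\a,\b$ alone, and $n$ is always assumed large.}
\[
w^*(\bC)=\Theta\bfrac{\log^{r\a/\b+1}n}{n^\a\D^{\a/\b}}.
\]
\end{theorem}

The upper bound in \cite{FPST} discards the costly edges and runs Dijkstra's algorithm on the rest. This requires estimates for the cuts met by the algorithm, for the mean and variance of the distances, and for the height of the resulting trees. Sparse and dense ranges are treated separately, and H\"older's inequality handles $\a<1$. Frieze and Tkocz \cite{FT} later found the asymptotic value for a single cost and a narrower range of budgets, using Lagrangean duality and the limit theorem of \cite{BH}. Recent work of Bennett, Frieze and Pegden \cite{BFP} on paths under a color constraint again analyses Dijkstra's algorithm.

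Our observation is that Theorem \ref{th1} needs no analysis of weighted distances. We discard heavy edges as well as costly ones, keeping only a random graph of bounded average degree. This graph has a ball of logarithmic radius and linear size. The ball may miss $1$ and $n$, but we can afford to spend as much weight on each of the two end edges as on the whole interior of the path, and that is enough to reach it.

We also treat the spanning structures of \cite{FPST}. Let $\cM_2$ consist of the perfect matchings of $K_{n,n}$, let $\cM_1$ consist of those of $K_n$ for even $n$, and let $\cT$ consist of the Hamilton cycles of $K_n$ or of the complete digraph $\vec K_n$. Edges have weights and costs as before.

\medskip\noindent
{\bf Constrained Assignment, Matching and Travelling Salesperson Problems}:\\
$Opt(\cM_2,\bC)$, $Opt(\cM_1,\bC)$ and $Opt(\cT,\bC)$.

\begin{theorem}[{\cite[Theorems 2--4]{FPST}}]\label{th2}
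Suppose that $\D^{1/\b}\gg n^{r/\b-1}\log n$ and that every $C_i$ is at most $n$. Then, for each of these problems, w.h.p.
\[
w^*(\bC)=\Theta\bfrac{n^{1+r\a/\b-\a}}{\D^{\a/\b}}.
\]
\end{theorem}

For $\cM_1$ and $\cT$, the arXiv version of \cite{FPST} has $n^{r-1}$ in place of $n^{r/\b-1}$. This is a misprint: for $\b<1$ it admits budgets with no feasible solution, as we check in Section \ref{lower}.

The original proofs of Theorem \ref{th2} rely on four theorems about random $k$-out graphs and digraphs \cite{W,F,BF,CF}. We use instead a short counting argument of Park and Pham \cite{PP}, which we prove in full.

\section{Structure of the paper}\label{structure}
Theorem \ref{th1} is proved in Section \ref{paths}, using only the notation and the estimate \eqref{good} below. Sections \ref{upper} and \ref{lower} and the appendix concern Theorem \ref{th2}. Section \ref{general} deals with other distributions.

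Let $L=10\log n$ for paths and $L=n$ for the other problems, so that always $C_i\leq L$. Put
\begin{equation}\label{defd}
d=\frac{n}{2^{r+1}}\prod_{i=1}^r\bfrac{C_i}{L}^{1/\b}.
\end{equation}
Theorem \ref{th1} assumes that $d\to\infty$, and Theorem \ref{th2} that $d\gg\log n$. Both assert that $w^*(\bC)=\Theta(L/d^\a)$ w.h.p.

For $s>0$, call an edge $e$ \emph{$s$-good} if
\[
w(e)\leq (s/d)^\a\qquad\text{and}\qquad c_i(e)\leq C_i/L\quad\text{for all }i.
\]
The condition on costs is taken from \cite{FPST}. It ensures that any set of at most $L$ good edges is feasible. Since $\Pr(Z\leq x)=1-e^{-x}\geq\frac12\min\set{x,1}$, we have
\begin{equation}\label{good}
\Pr(e\text{ is $s$-good})\geq\frac{\min\set{s/d,1}}{2^{r+1}}\prod_{i=1}^r\bfrac{C_i}{L}^{1/\b}=\frac{\min\set{s,d}}{n}.
\end{equation}

\section{CMWP}\label{paths}
\subsection{Upper Bound for CMWP}
There are three steps.
\begin{enumerate}[(i)]
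\item A graph with an edge between any two large disjoint sets has a large ball of small radius.
\item W.h.p.\ the $20$-good edges on $\set{2,\ldots,n-1}$ form such a graph.
\item W.h.p.\ both $1$ and $n$ have an affordable edge into the ball.
\end{enumerate}

Step (i) is deterministic. It uses the standard device of deleting a maximal non-expanding set; see Krivelevich \cite[Sections 2 and 3]{K} and Scott, Seymour and Spirkl \cite[Section 4]{SSS} for closely related statements.

\begin{lemma}\label{ball}
Let $G$ be a graph on $m\geq1$ vertices in which any two disjoint sets of at least $m/4$ vertices each are joined by an edge. Then some vertex has more than $m/8$ vertices within distance $\log_2m$.
\end{lemma}
\begin{proof}
Write $N[A]$ for the set $A$ together with its neighbors, and call $A$ \emph{slow} if $|N[A]|\leq2|A|$. No slow set $A$ has size in $[m/4,3m/8]$, as it would have no edge to the $m/4$ or more vertices outside $N[A]$.

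Let $A$ be a largest slow set with $|A|<m/4$, possibly empty. Pick $v\notin A$ and let $B_j$ be the ball of radius $j$ about $v$ in $G-A$. Take the first $j\geq0$ with $|B_{j+1}|\leq2|B_j|$. Then $2^j\leq|B_j|\leq m$, so $j\leq\log_2m$. Since
\[
N[A\cup B_j]\subseteq N[A]\cup B_{j+1},
\]
the disjoint union $A\cup B_j$ is slow. By the choice of $A$ its size is at least $m/4$, and therefore more than $3m/8$. Hence $|B_j|>m/8$.
\end{proof}

For step (ii), let $G$ be the graph of $20$-good edges on $\set{2,\ldots,n-1}$, and let $m=n-2$. As $d\to\infty$, \eqref{good} shows that its edges appear independently with probability at least $20/n$. There are $3^m$ ordered pairs of disjoint vertex sets, so the hypothesis of Lemma \ref{ball} fails with probability at most
\[
3^m\exp\set{-\frac{20}{n}\cdot\frac{m^2}{16}}=o(1),
\]
since $20/16>\log3$. Thus w.h.p.\ there is a set $B$ of more than $m/8$ vertices, any two of which are joined in $G$ by a path with at most $2\log_2n$ edges.

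For step (iii), condition on $G$ and fix such a set $B$. The edges at $1$ and $n$ are independent of $G$. By \eqref{good}, the probability that one of these two vertices has no $L^{1/\a}$-good edge into $B$ is at most
\[
2\exp\set{-\frac m8\cdot\frac{\min\set{L^{1/\a},d}}{n}}=o(1).
\]
Choose one such edge at $1$ and one at $n$, and join their ends in $B$ by a path of $G$ with the fewest edges. The resulting path $P$ has at most $2\log_2n+2\leq L$ edges, all good, so it is feasible. Its weight satisfies
\[
w(P)\leq 2\cdot\frac{L}{d^\a}+L\bfrac{20}{d}^\a\leq\frac{22L}{d^\a}.
\]

\subsection{Lower Bound for CMWP}\label{lowpath}
As in \cite{FPST} we take a union bound over paths, but we first merge the weight and the costs into one variable. For a constant $\e>0$ to be chosen, let
\[
W=\frac{\e L}{d^\a},\qquad X(e)=\frac{w(e)}{W}+\sum_{i=1}^r\frac{c_i(e)}{C_i},\qquad t=\frac{L}{20(r+1)}.
\]
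For $u,\g>0$ we have $\E e^{-uZ^\g}\leq\int_0^\infty e^{-uz^\g}\,\mathrm dz=\G(1+1/\g)\,u^{-1/\g}$. Therefore
\begin{equation}\label{laplace}
\E e^{-tX(e)}\leq\G(1+1/\a)\,\G(1+1/\b)^r\bfrac Wt^{1/\a}\prod_{i=1}^r\bfrac{C_i}{t}^{1/\b}
=K\cdot\frac{\e^{1/\a}}{d}\cdot\frac dn,
\end{equation}
where $K$ depends only on $r,\a,\b$. Take $\e=(2K)^{-\a}$, so that the right-hand side is $1/(2n)$.

A feasible set $S$ with $w(S)\leq W$ has $\sum_{e\in S}X(e)\leq r+1$. Markov's inequality, applied to $\prod_{e\in S}e^{-tX(e)}$, shows that every fixed edge set $S$ satisfies
\begin{equation}\label{fixed}
\Pr(S\text{ is feasible and }w(S)\leq W)\leq e^{L/20}(2n)^{-|S|}.
\end{equation}
For paths, $e^{L/20}=\sqrt n$, and at most $n^{k-1}$ members of $\cP(1,n)$ have $k$ edges. So
\[
\Pr(w^*(\bC)\leq W)\leq\sqrt n\sum_{k\geq1}\frac{n^{k-1}}{(2n)^k}=\frac1{\sqrt n}.
\]
Theorem \ref{th1} is proved.\qed

\section{Upper Bounds}\label{upper}
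Now let $\cS$ be $\cM_2$, $\cM_1$ or $\cT$, so that $L=n$ and $d\gg\log n$. All members of $\cS$ have the same number $N\in\set{n/2,n}$ of edges. The plan is as follows.
\begin{enumerate}[(i)]
\item Reveal good edges in $O(\log n)$ independent rounds, allowing heavier edges in later rounds.
\item Find $S\in\cS$ which, for every $j$, has at most $N/2^j$ edges missing after round $j$.
\item Add up the weight of $S$ round by round.
\end{enumerate}
Frankston, Kahn, Narayanan and Park \cite{FKNP}, building on \cite{ALWZ}, used this scheme to bound unconstrained minimum weights. It was adapted to rainbow structures in \cite{BDFP}. For step (ii) we follow the simpler argument of Park and Pham \cite{PP}.

For step (i), let $h=\lfloor\log_2N\rfloor+1$ and $\ell_j=N/2^j$, so that $1/2\leq\ell_h<1$. For $1\leq j\leq h$ put
\[
\l_j=\min\set{2j,\frac{d}{44h}},\qquad q_j=\frac{44\l_j}{n}.
\]
Then $q_j\leq d/n<1$, and $\l_j\geq2$ because $d\gg h$. Let $R_1,\ldots,R_h$ be independent random edge sets, where $R_j$ contains each edge independently with probability $q_j$. Let $E_j$ be the set of $88j^2$-good edges, so that $E_1\subseteq\cdots\subseteq E_h$. By \eqref{good},
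\[
\Pr(e\in R_1\cup\cdots\cup R_j)\leq q_1+\cdots+q_j\leq\frac{\min\set{88j^2,d}}{n}\leq\Pr(e\in E_j).
\]
Thus the first $j$ with $e\in E_j$ is stochastically at most the first $j$ with $e\in R_j$, an index being $\infty$ if there is no such $j$. Coupling the two indices independently for each edge, we may assume that $R_j\subseteq E_j$ for all $j$.

For step (ii), let $\cF_0=\cS$. Given $\cF_{j-1}$, take the inclusion-minimal members of $\set{F\setminus R_j:F\in\cF_{j-1}}$. Put those of size at most $\ell_j$ into $\cF_j$ and the others into $\cU_j$. We claim that w.h.p.\ $\cF_h$ has a member.

Each member of $\cF_{j-1}$ contains a member of $\cF_j\cup\cU_j$. So if $\cF_h$ has no member, then every $S\in\cS$ contains a member of some $\cU_j$. By Lemma \ref{spread}, a set $T$ lies in at most a fraction $(11/n)^{|T|}$ of the members of $\cS$. In this event, therefore,
\[
Y:=\sum_{j=1}^h\sum_{T\in\cU_j}\bfrac{11}{n}^{|T|}\geq1.
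\]
On the other hand,
\begin{equation}\label{EY}
\E Y\leq\sum_{j=1}^h(4\l_j)^{-\ell_j}\,\E\sum_{T\in\cU_j}q_j^{|T|}
\leq\sum_{j=1}^h(4\l_j)^{-\ell_j}\,2^{\ell_{j-1}}
=\sum_{j=1}^h\l_j^{-\ell_j}=o(1),
\end{equation}
and the claim follows from Markov's inequality.

\medskip\noindent
{\bf Explanation for \eqref{EY}}: the first inequality uses $11/n=q_j/(4\l_j)$ and $|T|>\ell_j$. The second is Lemma \ref{fragments}, applied to $\cF_{j-1}$ conditionally on $R_1,\ldots,R_{j-1}$. In the last sum, the term with $j=h-i$ is at most $\l_{h-i}^{-2^{i-1}}\leq2^{-2^{i-1}}$. For fixed $i$ it tends to zero, since $\l_{h-i}\to\infty$. So the sum tends to zero by dominated convergence.

\medskip
For step (iii), trace a member of $\cF_h$ back to $\cF_0$. This gives $S\in\cS$ and sets
\[
S=F_0\supseteq F_1\supseteq\cdots\supseteq F_h=\emptyset,\qquad F_j=F_{j-1}\setminus R_j,\qquad|F_j|\leq\ell_j.
\]
The set $F_{j-1}\setminus F_j$ consists of at most $\ell_{j-1}$ edges, all $88j^2$-good. As $N\leq L$, it follows that $S$ is feasible and that
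\[
w(S)\leq\sum_{j\geq1}\frac{N}{2^{j-1}}\bfrac{88j^2}{d}^\a=O\bfrac{n}{d^\a}.
\]

\section{Lower Bounds}\label{lower}
The proof of \eqref{fixed} did not use the value of $L$, so we may apply it with $L=n$. Each of $\cM_2,\cM_1,\cT$ has at most $n^N$ members, and $N\geq n/2$. Hence
\[
\Pr(w^*(\bC)\leq\e n/d^\a)\leq n^Ne^{n/20}(2n)^{-N}\leq e^{n/20}2^{-n/2}=o(1).
\]
Theorem \ref{th2} is proved.\qed

\medskip
The same calculation explains the misprint mentioned in the introduction. Suppose that $d\to0$, and omit the term $w(e)/W$ from $X(e)$. The bound in \eqref{laplace} becomes $O(d/n)$, which is below $1/(2n)$, so w.h.p.\ no member of $\cS$ is feasible. For $\b<1$ this happens, for example, with equal budgets satisfying $\D^{1/\b}=n^{r-1}\log^2n$.

\section{More general distributions}\label{general}
Apart from the independence of distinct edges, we used the distributions only in \eqref{good} and \eqref{laplace}. Suppose then that the vectors $(w(e),c_1(e),\ldots,c_r(e))$ are independent copies of a fixed nonnegative random vector with joint distribution function $\Phi$. Write $g(x)=x_0^{1/\a}(x_1\cdots x_r)^{1/\b}$, and assume that for some constant $0<\delta<1$,
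\begin{equation}\label{joint}
\Phi\geq\delta g\ \text{ on }(0,1]^{r+1},\qquad \Phi\leq g/\delta\ \text{ on }(0,\infty)^{r+1}.
\end{equation}
If we replace the factor $2^{-(r+1)}$ in \eqref{defd} by $\delta$, then the first condition gives the bound $\min\set{s,d}/n$ of \eqref{good}. If $Z_0,\ldots,Z_r$ are independent copies of $Z$, then the identity $e^{-x}=\Pr(Z\geq x)$ yields
\[
\E e^{-tX(e)}=\E\,\Phi\left(\frac{Z_0W}{t},\frac{Z_1C_1}{t},\ldots,\frac{Z_rC_r}{t}\right).
\]
Since $\E Z^{1/\g}=\G(1+1/\g)$, the second condition gives \eqref{laplace} with an extra factor $1/\delta$. So both theorems hold under \eqref{joint}, with constants that also depend on $\delta$.

Condition \eqref{joint} holds when weights and costs are independent and their distribution functions are asymptotic at $0$ to $ax^{1/\a}$ and $bx^{1/\b}$, with $a,b>0$. This is the setting of \cite[Section 6]{FPST}, and the extra conditions imposed there on the budgets can therefore be dropped. Condition \eqref{joint} also permits some dependence between the weight and the costs of an edge.

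\section{Conclusion}
The order of magnitude of the constrained minimum weight of a path can be read off from one unweighted sparse random graph and two end edges. The method loses a constant factor, because it caps each edge separately. It does not give the asymptotic value for several costs, which was asked for in \cite{FPST,FT}.

\appendix
\section{Auxiliary Lemmas}
These two lemmas are needed only for Theorem \ref{th2}. The first is a standard count.

\begin{lemma}\label{spread}
Let $S$ be a uniformly random member of $\cM_2$, of $\cM_1$ or of $\cT$. For every edge set $T$, we have $\Pr(T\subseteq S)\leq(11/n)^{|T|}$.
\end{lemma}
\begin{proof}
Let $k=|T|$. We may assume that $T$ lies in some member of the family. For integers $a\geq k$, the falling factorial satisfies $(a)_k\geq(a!)^{k/a}\geq(a/e)^k$.

For $\cM_2$ the probability is $1/(n)_k\leq(e/n)^k$. For $\cM_1$ it is
\[
\prod_{i=0}^{k-1}\frac1{n-2i-1}\leq\frac1{(n/2)_k}\leq\bfrac{2e}{n}^k.
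\]
For directed Hamilton cycles it is $1/(n-1)_k$ when $k<n$, as one sees by contracting $T$, and it is $n/n!$ when $k=n$. Both are at most $(2e/n)^k$. Finally, forgetting directions turns a uniform directed Hamilton cycle into a uniform undirected one. Summing over the $2^k$ orientations of $T$ gives the bound $(4e/n)^k$, and $4e<11$.
\end{proof}

The second is the counting argument of Park and Pham \cite{PP}. We phrase it with inclusion-minimal sets, as Tran and Vu \cite{TV} do.

\begin{lemma}\label{fragments}
Let $\cF$ be a family of subsets of a finite set $E$, each of size at most $\ell$. For $R\subseteq E$, let $\cF_R$ consist of the inclusion-minimal members of $\set{F\setminus R:F\in\cF}$. If $R$ contains each element independently with probability $q\in(0,1)$, then
\[
\E\sum_{T\in\cF_R}q^{|T|}\leq2^\ell.
\]
\end{lemma}
\begin{proof}
Let $\mu(R)=q^{|R|}(1-q)^{|E\setminus R|}$. A set $T\in\cF_R$ is disjoint from $R$, so $\mu(R)q^{|T|}\leq\mu(R\cup T)$. Since $\mu$ sums to one, it suffices to show that each $Q\subseteq E$ equals $R\cup T$ for at most $2^\ell$ pairs $(R,T)$ with $T\in\cF_R$.

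If there is any such pair, then $Q$ contains a member of $\cF$. Fix one, $F_Q$, depending on $Q$ alone. For every such pair we have $F_Q\setminus R\subseteq T$, so minimality gives $T=F_Q\setminus R\subseteq F_Q$. There are thus at most $2^\ell$ choices for $T$, and $T$ determines $R=Q\setminus T$.
\end{proof}

\end{document}
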